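\documentclass[11pt,amsmath,amssymb,prd,nofootinbib]{revtex4-2}
\usepackage{bm,slashed,hyperref}
\newcommand{\kh}{\hat{\mathbf k}}
\newcommand{\sg}[1]{(\bm\sigma\cdot#1)}

\begin{document}

\title{Exact Lorentz-violating Klein--Nishina formula and thermal effects in Compton scattering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The tree-level Compton cross section at finite temperature is obtained in closed form for the most general Lorentz-violating coupling of the electron vector current to the field strength. It holds for all 24 components of the background, to all orders in them, for any photon polarizations and with the full electron mass. For vector backgrounds, each helicity amplitude is the QED amplitude times one scalar factor per photon. The known second-order result for the coupling to $F_{\mu\nu}$ is recovered, and the one for the dual coupling is corrected. The squared delta functions of the earlier thermal calculation are shown to vanish. Helicity-dependent scattering rates in a plasma are derived. It is also found that the plasma becomes optically active at first order in the background, with a rotation rate that is independent of frequency.
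\end{abstract}

\maketitle

\section{Introduction}

Compton scattering is one of the basic processes of Quantum Electrodynamics (QED). It is described at lowest order by the Klein--Nishina formula \cite{KN}, and it controls the propagation of light in hot plasmas. This makes it a natural place to look for a breaking of Lorentz and CPT symmetries. Such effects are parametrized by the Standard Model Extension (SME) \cite{SME}. Its dimension-five sector contains a coupling of the vector current to the field strength, with a coefficient $a_F^{(5)}$ that has 24 components \cite{DK}.

Two vector pieces of this coefficient have received most of the attention. They couple a constant vector to $F_{\mu\nu}$ or to its dual \cite{Belich}, and have been applied to Bhabha scattering \cite{Charneski} and pair annihilation \cite{Brito,CS}. For Compton scattering there are two closely related results. De Brito \textit{et al.} \cite{Brito} treated the coupling to $F_{\mu\nu}$ at zero temperature, and observed that the second-order correction is proportional to the Klein--Nishina formula. Cabral, Santos and Khanna \cite{CSK} treated the dual coupling in Thermofield Dynamics (TFD), for a time-like vector, to second order in it and with an expansion in the electron mass. Their answer consists of eight functions $\Gamma_1,\dots,\Gamma_8$, six of which contain products of delta functions. Both results are unpolarized. For other SME operators, Compton scattering and circular polarization were studied in \cite{Altschul,circ}.

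The aim of this work is to solve the tree-level problem without these restrictions. The polarized cross section for the whole coefficient is given by Eqs.~(\ref{W}) and (\ref{master}). For the two vector couplings together, with vectors of any type, it reduces to Eqs.~(\ref{pol}) and (\ref{unpol}). These formulas contain effects of first order in the background, which cancel in the unpolarized cross sections of \cite{Brito,CSK}. The method combines three known ingredients: the absorption of the non-minimal term into an effective potential, as in the loop calculations of \cite{Gazzola,CMNP}, the Ward identity, and the self-duality of circularly polarized waves.

The text has the following structure. In section II, the thermal factors are derived and the thermal part of the propagator is shown to drop out. In section III, the amplitude is calculated. In section IV, the cross section is obtained and compared with the literature. In section V, it is applied to photons in a plasma, and section VI contains the conclusions. The conventions are $\hbar=c=k_B=1$, $\eta_{\mu\nu}=\mathrm{diag}(1,-1,-1,-1)$, $\varepsilon_{0123}=1$ and $\alpha=e^2/4\pi$.

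\section{Thermofield Dynamics}

This section determines how temperature enters the reaction $e^-(p)+\gamma(k)\to e^-(p')+\gamma(k')$ at tree level. The argument does not depend on the form of the vertex.

In TFD, thermal averages are expectation values in a state $|0(\beta)\rangle$ of a doubled Hilbert space, with $\beta=1/T$ \cite{TFD}. The electron and photon annihilation operators are
\begin{equation}
\mathsf a=\sqrt{1-f}\,\mathsf a(\beta)+\sqrt f\,\tilde{\mathsf a}^\dagger(\beta),\qquad
\mathsf d=\sqrt{1+n}\,\mathsf d(\beta)+\sqrt n\,\tilde{\mathsf d}^\dagger(\beta),
\label{bog}
\end{equation}
where $\mathsf a(\beta)$, $\mathsf d(\beta)$ and their tilde partners annihilate $|0(\beta)\rangle$. The distributions are $f(E)=[e^{\beta(E-\mu)}+1]^{-1}$ and $n(\omega)=[e^{\beta\omega}-1]^{-1}$, with energies measured in the frame of the bath. The positron distribution $\bar f$ follows from $\mu\to-\mu$.

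The physical component of the electron propagator is
\begin{equation}
S(q)=(\slashed q+m)\left\{\frac{1}{q^2-m^2+i0}
+2\pi i\,\delta(q^2-m^2)\left[\Theta(q_0)f(q_0)+\Theta(-q_0)\bar f(-q_0)\right]\right\}.
\end{equation}
It is needed at $q=p+k$ and $q=p-k'$. The product of a future time-like vector and a future null vector is strictly positive, so
\begin{equation}
(p+k)^2-m^2=2p\cdot k>0,\qquad (p-k')^2-m^2=-2p\cdot k'<0 .
\label{off}
\end{equation}
The delta function therefore has no support in the physical region. If it is regularized as $\eta/[\pi(x^2+\eta^2)]$, all its powers tend to zero with $\eta$, uniformly on compact subsets of this region. In the laboratory variables of \cite{CSK}, Eq.~(\ref{off}) reads $m+\omega>\sqrt{m^2+\omega^2}$ and $|m-\omega'|<\sqrt{m^2+\omega'^2}$. Hence the functions $\Gamma_2$, $\Gamma_3$ and $\Gamma_5,\dots,\Gamma_8$ of that work vanish identically.

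Only the external lines remain. Away from the forward direction, the transition is produced by $O=\mathsf a^\dagger_{p'}\mathsf d^\dagger_{k'}\mathsf d_k\mathsf a_p$, multiplied by the zero-temperature amplitude. Between states created by $\mathsf a^\dagger(\beta)\mathsf d^\dagger(\beta)$, only the first terms in Eq.~(\ref{bog}) contribute. The squared amplitude is then multiplied by
\begin{equation}
F^2(\beta)=[1-f(E)][1+n(\omega)][1-f(E')][1+n(\omega')],
\label{F2}
\end{equation}
which is the convention of \cite{CSK}. The rate of transitions in the bath is instead proportional to $\langle0(\beta)|O^\dagger O|0(\beta)\rangle$. By Eq.~(\ref{bog}), in box normalization this equals $f(E)n(\omega)G(\beta)$, where
\begin{equation}
G(\beta)=[1-f(E')][1+n(\omega')]
\label{G}
\end{equation}
is the factor per incoming pair. Below, $\mathcal F$ stands for $F^2$ or $G$, according to the definition adopted for the thermal cross section.

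\section{Compton scattering}

In this section the amplitude is calculated for a general background, and then specialized to vector backgrounds. The Lagrangian is
\begin{equation}
\mathcal L=-\frac14F_{\mu\nu}F^{\mu\nu}+\bar\psi(i\gamma^\mu D_\mu-m)\psi,\qquad
D_\mu=\partial_\mu-ie\mathcal A_\mu,\qquad
\mathcal A_\mu=A_\mu+\frac12K_{\mu\rho\sigma}F^{\rho\sigma}.
\label{L}
\end{equation}
The tensor $K_{\mu\rho\sigma}=-K_{\mu\sigma\rho}$ is real and constant, and $a_F^{(5)}=-eK$. The vector backgrounds are
\begin{equation}
K_{\mu\rho\sigma}=-\varepsilon_{\mu\nu\rho\sigma}a^\nu-\eta_{\mu\rho}c_\sigma+\eta_{\mu\sigma}c_\rho,
\qquad
\mathcal A_\mu=A_\mu-a^\nu\,{}^*\!F_{\mu\nu}-c^\nu F_{\mu\nu},
\label{vec}
\end{equation}
with ${}^*\!F_{\mu\nu}=\frac12\varepsilon_{\mu\nu\rho\sigma}F^{\rho\sigma}$. The model of \cite{CSK} has $a^\mu=gb^\mu/e$ and $c^\mu=0$.

The free fields are those of QED, and the electron couples only to $\mathcal A_\mu$. A wave $A_\mu=\epsilon_\mu e^{-ik\cdot x}$ gives $\mathcal A_\mu=\zeta_\mu e^{-ik\cdot x}$, where
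\begin{equation}
\zeta_\mu=\epsilon_\mu-iK_{\mu\rho\sigma}k^\rho\epsilon^\sigma .
\label{zeta}
\end{equation}
The vector $\zeta'$ is built in the same way from $k'$ and $\epsilon'$. The eight diagrams with zero, one or two Lorentz-violating vertices thus add up to
\begin{equation}
\mathcal M=-e^2\,\bar u(p')\left[
\slashed\zeta'^*\,\frac{\slashed p+\slashed k+m}{2p\cdot k}\,\slashed\zeta
-\slashed\zeta\,\frac{\slashed p-\slashed k'+m}{2p\cdot k'}\,\slashed\zeta'^*\right]u(p),
\label{M}
\end{equation}
where $\slashed\zeta'^*=\gamma^\mu\zeta'^*_\mu$.

This expression vanishes for $\zeta=k$, whatever $\zeta'$ is. Indeed, the relations $\slashed k\,u(p)=(\slashed p+\slashed k-m)u(p)$ and $\bar u(p')\slashed k=-\bar u(p')(\slashed p-\slashed k'-m)$ turn the bracket into $\slashed\zeta'^*-\slashed\zeta'^*$. It vanishes for $\zeta'=k'$ in the same way. Multiples of $k$ and $k'$ can therefore be removed from $\zeta$ and $\zeta'$.

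Take the laboratory frame, with $p=(m,\mathbf 0)$, $k=\omega(1,\kh)$, $k'=\omega'(1,\kh')$ and $\kh\cdot\kh'=\cos\theta$. The kinematics is the usual one,
\begin{equation}
r\equiv\frac{p\cdot k'}{p\cdot k}=\frac{\omega'}{\omega}=\frac{1}{1+\frac\omega m(1-\cos\theta)},\qquad
\Delta\equiv\omega-\omega'=E'-m,\qquad \mathbf p'=\omega\kh-\omega'\kh'.
\label{kin}
\end{equation}
Removing the time components replaces $\zeta$ and $\zeta'^*$ by $v=(0,\mathbf v)$ and $w=(0,\mathbf w)$, where
\begin{equation}
\mathbf v=\bm\zeta-\zeta^0\kh,\qquad \mathbf w=(\bm\zeta'-\zeta'^0\kh')^* .
\label{vw}
\end{equation}
This is the gauge of the textbook calculation \cite{BD}. Here, however, $\mathbf v$ and $\mathbf w$ are in general neither normalized nor transverse, so that calculation has to be redone.

Since $p\cdot v=p\cdot w=0$, one has $(\slashed p+m)\slashed v\,u(p)=(\slashed p+m)\slashed w\,u(p)=0$. Then
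\begin{equation}
\mathcal M=-\frac{e^2}{2m}\,\bar u(p')\left[\frac{\slashed w\slashed k\slashed v}{\omega}+\frac{\slashed v\slashed k'\slashed w}{\omega'}\right]u(p).
\end{equation}
In the Dirac representation $u(p)=\sqrt{2m}\,(\chi,0)^T$, and multiplication of the matrices gives
\begin{equation}
\mathcal M=-\frac{e^2}{\sqrt{2m}}\,\bar u(p')\Psi,\qquad
\Psi=\begin{pmatrix}2N\chi\\-\Sigma\chi\end{pmatrix},
\label{MPsi}
\end{equation}
where
\begin{equation}
\Sigma=\sg{\mathbf w}\sg{\kh}\sg{\mathbf v}+\sg{\mathbf v}\sg{\kh'}\sg{\mathbf w}
=\bm\sigma\cdot\mathbf V+iY .
\end{equation}
With $\mathbf h=\kh+\kh'$, the Pauli algebra yields
\begin{equation}
N=\mathbf v\cdot\mathbf w,\qquad
\mathbf V=(\mathbf h\cdot\mathbf w)\,\mathbf v+(\mathbf h\cdot\mathbf v)\,\mathbf w-N\mathbf h,\qquad
Y=(\kh-\kh')\cdot(\mathbf v\times\mathbf w).
\label{NVY}
\end{equation}
No complex conjugation is implied in these products.

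The sum over the final electron spin is
\begin{eqnarray}
\sum_{s'}|\bar u(p')\Psi|^2&=&\bar\Psi(\slashed p'+m)\Psi\nonumber\\
&=&4(E'+m)|N|^2+(E'-m)\,\chi^\dagger\Sigma^\dagger\Sigma\chi
+4\,\mathrm{Re}\left[N^*\chi^\dagger\sg{\mathbf p'}\Sigma\chi\right].
\end{eqnarray}
The average over $\chi$ uses $\frac12\mathrm{tr}\,\Sigma^\dagger\Sigma=|\mathbf V|^2+|Y|^2$ and $\frac12\mathrm{tr}[\sg{\mathbf p'}\Sigma]=\mathbf p'\cdot\mathbf V$, where $|\mathbf V|^2=\mathbf V^*\cdot\mathbf V$. The result is $\frac12\sum_{s,s'}|\mathcal M|^2=e^4\mathcal W$, with
\begin{equation}
\mathcal W=4|N|^2+\frac{\Delta}{2m}\left(4|N|^2+|\mathbf V|^2+|Y|^2\right)
+\frac2m\,\mathrm{Re}\left(N^*\,\mathbf p'\cdot\mathbf V\right).
\label{W}
\end{equation}
No property of $\zeta$ or $\zeta'$ has been used. Thus Eq.~(\ref{W}) also covers operators of higher dimension in which extra derivatives act on $F^{\rho\sigma}$, so that $K$ depends on the photon momentum.

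Consider now the vector backgrounds (\ref{vec}). A polarization vector of helicity $\lambda=\pm1$ obeys the self-duality relation
\begin{equation}
\varepsilon_{\mu\nu\rho\sigma}k^\rho\epsilon^\sigma=i\lambda\,(k_\mu\epsilon_\nu-k_\nu\epsilon_\mu).
\end{equation}
By covariance it suffices to check this for $k^\mu\propto(1,0,0,1)$ and $\epsilon^\mu\propto(0,1,i\lambda,0)$. On both sides the components $01,02,13,23$ are then $-i\lambda,1,-i\lambda,1$, and the components $03,12$ vanish. Substitution in Eq.~(\ref{zeta}) gives
\begin{equation}
\zeta_\mu=z_\lambda(k)\,\epsilon_\mu-[(\lambda a-ic)\cdot\epsilon]\,k_\mu,\qquad
z_\lambda(k)=1+\lambda\,a\cdot k-i\,c\cdot k .
\label{z}
\end{equation}
The term along $k_\mu$ drops out of Eq.~(\ref{M}). Therefore, in any frame and for any electron spins,
\begin{equation}
\mathcal M_{\lambda\to\lambda'}=z_\lambda(k)\,z^*_{\lambda'}(k')\,\mathcal M^{\rm QED}_{\lambda\to\lambda'} .
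\label{fact}
\end{equation}
Only the Ward identity was needed. The same rule, with one factor per photon, thus holds for every tree amplitude without internal photon lines, such as pair annihilation and double Compton scattering.

The vector backgrounds are the only constant ones for which $\zeta$ is always transverse. To see this, recall that the tensors $K$ split into real irreducible Lorentz representations of dimensions $4+4+16$, and that Eq.~(\ref{vec}) spans the first two. The tensors with $k\cdot\zeta=0$ for all photons form an invariant subspace, which contains $4+4$ by Eq.~(\ref{z}). It does not contain the tensor whose only components are $K_{001}=-K_{010}$, as is seen by taking $\kh=\hat{\mathbf z}$ and $\bm\epsilon=\hat{\mathbf x}$. By irreducibility of the $16$, the subspace is exactly $4+4$. All other backgrounds require the longitudinal terms kept in Eq.~(\ref{W}).

\section{Differential cross section}

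The results of the two previous sections are now combined. The flux and phase space are those of QED, and they multiply the squared amplitude by $r^2/(64\pi^2m^2)$. For unpolarized electrons and arbitrary photon polarizations,
\begin{equation}
\boxed{\;\left(\frac{d\sigma}{d\Omega}\right)_\beta=\frac{\alpha^2}{4m^2}\left(\frac{\omega'}{\omega}\right)^2\mathcal W\,\mathcal F\;}
\label{master}
\end{equation}
where $\mathcal W$ is given by Eqs.~(\ref{zeta}), (\ref{vw}), (\ref{NVY}) and (\ref{W}). This is a polynomial of degree at most four in $K$, and no expansion has been made.

For real $\epsilon$ and $\epsilon'$, the change $K\to-K$ conjugates $N$, $\mathbf V$ and $Y$, and leaves $\mathcal W$ unchanged. Hence the cross sections between linear polarizations, and the unpolarized one, are even in $K$. With unpolarized electrons, first-order effects in the cross section require circular polarization.

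For vector backgrounds, Eq.~(\ref{fact}) shows that it is enough to evaluate $\mathcal W$ at $K=0$. Take $\kh=(0,0,1)$, $\kh'=(\sin\theta,0,\cos\theta)$ and
\begin{equation}
\mathbf v=\frac{1}{\sqrt2}(1,i\lambda,0),\qquad \mathbf w=\frac{1}{\sqrt2}(\cos\theta,-i\lambda',-\sin\theta).
\end{equation}
Then Eq.~(\ref{NVY}) gives
\begin{align}
\lambda'=\lambda:&\quad N=\tfrac12(1+\cos\theta),\quad \mathbf V=-(\sin\theta,\,i\lambda\sin\theta,\,1+\cos\theta),\quad Y=0;\\
\lambda'=-\lambda:&\quad N=-\tfrac12(1-\cos\theta),\quad \mathbf V=0,\quad Y=i\lambda(1-\cos\theta).
\end{align}
In the first case $|\mathbf V|^2=(1+\cos\theta)(3-\cos\theta)$ and $\mathbf p'\cdot\mathbf V=-\Delta(1+\cos\theta)$. Both cases lead to
\begin{equation}
\mathcal W^{\rm QED}=(1+\lambda\lambda'\cos\theta)\left[1+\lambda\lambda'\cos\theta+\frac{\Delta}{m}(1-\cos\theta)\right]
=X_0+\lambda\lambda'X_1 .
\end{equation}
The last step uses $\Delta(1-\cos\theta)/m=r+1/r-2$, which follows from Eq.~(\ref{kin}), and the definitions
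\begin{equation}
X_0=r+\frac1r-\sin^2\theta,\qquad X_1=\left(r+\frac1r\right)\cos\theta .
\end{equation}
These are the known QED coefficients \cite{Fano}, which provides a check of Eq.~(\ref{W}).

Write $|z_\lambda(k)|^2=Q+2\lambda x$, where
\begin{equation}
x=a\cdot k,\qquad Q=1+(a\cdot k)^2+(c\cdot k)^2,
\end{equation}
and let $x'$ and $Q'$ be the same quantities for $k'$. The helicity cross sections are
\begin{equation}
\left(\frac{d\sigma_{\lambda\to\lambda'}}{d\Omega}\right)_\beta
=\frac{\alpha^2}{4m^2}\left(\frac{\omega'}{\omega}\right)^2(Q+2\lambda x)(Q'+2\lambda'x')(X_0+\lambda\lambda'X_1)\,\mathcal F .
\label{pol}
\end{equation}
Averaging over $\lambda$ and summing over $\lambda'$ gives
\begin{equation}
\boxed{\;\left(\frac{d\sigma}{d\Omega}\right)_\beta
=\frac{\alpha^2}{2m^2}\left(\frac{\omega'}{\omega}\right)^2\left[QQ'X_0+4xx'X_1\right]\mathcal F\;}
\label{unpol}
\end{equation}
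for time-like, space-like or null $a^\mu$ and $c^\mu$.

Three special cases connect this result with the literature. For $a=c=0$ and $\mathcal F=1$ it is the Klein--Nishina formula. For $a=0$ and $c=\xi/e$, that formula is multiplied by $[1+(\xi\cdot k)^2/e^2][1+(\xi\cdot k')^2/e^2]$. The second-order term is
\begin{equation}
\frac{\alpha}{8\pi m^2}\left[(\xi\cdot k)^2+(\xi\cdot k')^2\right]\left(\frac{\omega'}{\omega}\right)^2X_0,
\end{equation}
in agreement with Eq.~(4) of \cite{Brito}. The proportionality observed there is thus exact.

The third case is that of \cite{CSK}, with $c=0$, $a^\mu=(gb_0/e,\mathbf 0)$ and $\mathcal F=F^2$. The unpolarized squared amplitude is
\begin{equation}
\langle|\mathcal M|^2\rangle=2\left[e^4X_0+e^2g^2b_0^2(\omega^2+\omega'^2)(X_0+4\cos\theta)+g^4b_0^4\,\omega^2\omega'^2X_0\right]F^2(\beta).
\end{equation}
The coefficient of $e^2g^2b_0^2F^2$, called $\Gamma_4$ in \cite{CSK}, is therefore
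\begin{equation}
\Gamma_4=2(\omega^2+\omega'^2)\left(\frac{\omega'}{\omega}+\frac{\omega}{\omega'}-\sin^2\theta+4\cos\theta\right).
\label{G4}
\end{equation}
At low energy this correction changes sign at $\cos\theta=\sqrt3-2$.

Equation (\ref{G4}) disagrees with the expression in the arXiv version of \cite{CSK}. At $\theta=0$ that expression equals $12m\omega+5\omega^2$, while Eq.~(\ref{G4}) gives $24\omega^2$. The two calculations already differ in the amplitude. In Eq.~(53) of \cite{CSK}, the four diagrams with one new vertex are replaced by twice the two in which that vertex touches the incoming electron. This replacement is not gauge invariant. Under $\epsilon'\to k'$, the second term of that equation vanishes by antisymmetry, while the first becomes a nonzero multiple of $\varepsilon_{\mu\nu\rho\sigma}b^\nu k^\rho\epsilon^\sigma\,\bar u(p')\gamma^\mu u(p)$.

Finally, Eq.~(\ref{pol}) shows that unpolarized light scattered by unpolarized electrons acquires a mean helicity
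\begin{equation}
\langle\lambda'\rangle=\frac{2x'QX_0+2xQ'X_1}{QQ'X_0+4xx'X_1}
\simeq2\,a\cdot k'+2\,a\cdot k\,\frac{X_1}{X_0}.
\label{circ}
\end{equation}
The thermal factor cancels in this ratio. For the values $gb_0=10^{-3}\,\mathrm{GeV}^{-1}$ and $\omega=120$ keV used in \cite{CSK}, $x\simeq4\times10^{-7}$. Near the forward direction the relative change of the unpolarized cross section is $6x^2\simeq10^{-12}$. The circular polarization is $4x\simeq1.6\times10^{-6}$, six orders of magnitude larger.

\section{Thermal effects in a plasma}

In a plasma the electron momentum must be integrated over. This section does so for the scattering rate and for the refractive index. The plasma is isotropic and unpolarized, energies and components refer to its rest frame, and the background is of the vector type unless stated otherwise.

The functions $X_0$ and $X_1$ are invariants. With $s=(p+k)^2$ and $r_0=m^2/s$, Eq.~(\ref{kin}) becomes
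\begin{equation}
1-\cos\theta=\frac{2r_0(1-r)}{(1-r_0)\,r},\qquad r_0\le r\le1 .
\label{inv}
\end{equation}
The two-body phase space is $dr\,d\varphi/16\pi^2$, where $\varphi$ is the azimuth in the center-of-mass frame. Include the factor (\ref{G}), sum over $\lambda'$, integrate with the measure $2f\,d^3p/[(2\pi)^32E]$ and divide by $2\omega$. The rate at which a photon of helicity $\lambda$ is scattered out of its mode is then
\begin{equation}
R_\lambda(k)=\frac{\alpha^2|z_\lambda(k)|^2}{\omega}\int\frac{d^3p}{(2\pi)^3E}\,f(E)\int_{r_0}^1dr\int_0^{2\pi}d\varphi\;
G(\beta)\left(Q'X_0+2\lambda x'X_1\right)+(f\to\bar f).
\label{R}
\end{equation}
The inverse reaction has the same $r$ and $s$, and hence the same squared amplitude. Detailed balance therefore holds. Although $R_+\neq R_-$, these collisions create no net helicity in a Planck distribution at the plasma temperature.

Two limits can be evaluated explicitly. For brevity they are given for $c=0$. In the Thomson limit, $m\to\infty$ at fixed $\omega$, $T$ and electron density $n_e$, one has $\omega'=\omega$, $X_0=1+\cos^2\theta$ and $X_1=2\cos\theta$. The required angular averages are
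\begin{equation}
\langle X_0\rangle=\frac43,\quad \langle X_0\hat k'_i\rangle=\langle X_1\rangle=0,\quad
\langle X_0\hat k'_i\hat k'_j\rangle=\frac25\delta_{ij}+\frac2{15}\hat k_i\hat k_j,\quad
\langle X_1\hat k'_i\rangle=\frac23\hat k_i .
\end{equation}
With $\sigma_T=8\pi\alpha^2/3m^2$, they give
\begin{equation}
R_\lambda=n_e\sigma_T[1+n(\omega)](1+\lambda\,a\cdot k)^2
\left\{1-\lambda\omega\,\mathbf a\cdot\kh+\omega^2\left[a_0^2+\frac{3\mathbf a^2+(\mathbf a\cdot\kh)^2}{10}\right]\right\}.
\label{low}
\end{equation}

The opposite limit, $m\ll\omega,T$ with $\mu=0$, is evaluated to leading logarithmic accuracy. As in the Lorentz-invariant problem \cite{KLS}, it is dominated by the exchange channel. Equation (\ref{inv}) implies $1-\cos\theta\le2r_0/r$, so that
\begin{equation}
\left|X_j-\frac1r\right|\le1+\frac{2r_0}{r^2},\qquad \int_{r_0}^1dr\left|X_j-\frac1r\right|\le3\qquad(j=0,1).
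\end{equation}
Both $X_j$ may thus be replaced by $1/r$. For $m\to0$ one has $k'=(1-r)p+rk+k_\perp$ with $k_\perp^2=-r(1-r)s$. The other factors in Eq.~(\ref{R}) therefore differ from their values at $k'=p$, $p'=k$ by $O(\sqrt r)$, which produces no logarithm. The pole of the Bose factor at zero energy is integrable. Using $f(E)[1+n(E)]=1/(2\sinh\beta E)$, one finds
\begin{equation}
R_\lambda\simeq\frac{2\alpha^2}{\pi\omega}[1-f(\omega)]\,|z_\lambda(k)|^2\ln\frac{\omega T}{m^2}
\int_0^\infty\frac{E\,dE}{2\sinh\beta E}\left[1+2\lambda a_0E+E^2\left(a_0^2+\frac{\mathbf a^2}{3}\right)\right].
\end{equation}
The integrals $\int_0^\infty t^j\,dt/(2\sinh t)$ equal $\pi^2/8$, $7\zeta_3/4$ and $\pi^4/16$ for $j=1,2,3$, where $\zeta_3=\sum_{l\ge1}l^{-3}$. Hence
\begin{equation}
R_\lambda\simeq\frac{\pi\alpha^2T^2}{4\omega}[1-f(\omega)](1+\lambda\,a\cdot k)^2
\left[1+\lambda\frac{28\zeta_3}{\pi^2}a_0T+\frac{\pi^2T^2}{2}\left(a_0^2+\frac{\mathbf a^2}{3}\right)\right]\ln\frac{\omega T}{m^2}.
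\label{high}
\end{equation}
The helicity asymmetry now contains a term that grows linearly with $T$. Since thermal masses have been neglected, Eq.~(\ref{high}) describes the physical rate only while $eT\ll m$.

The bath also acts coherently, already at order $\alpha$. At this order the thermal mass squared of a photon is minus its forward amplitude, summed over the particles of the medium \cite{Barton,BS}:
\begin{equation}
m_\lambda^2=-\int\frac{d^3p}{(2\pi)^32E}\,(f+\bar f)\sum_s\mathcal M_{\rm forward}.
\label{fwd}
\end{equation}
The vacuum loop does not add to this. In a gauge-invariant regularization it is proportional to $k^2\,\zeta'^*\cdot\zeta-(k\cdot\zeta'^*)(k\cdot\zeta)$, which vanishes on shell by Eq.~(\ref{z}).

For $p'=p$, Eq.~(\ref{MPsi}) gives $\mathcal M_{\rm forward}=-2e^2N\delta_{ss'}$, and Eq.~(\ref{z}) gives $N=|z_\lambda(k)|^2\delta_{\lambda\lambda'}$. This is independent of $p$ and diagonal in the helicity. Therefore
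\begin{equation}
m_\lambda^2=|z_\lambda(k)|^2\,m_T^2,\qquad
m_T^2=\frac{4\alpha}{\pi}\int_0^\infty\frac{p^2\,dp}{E}\,(f+\bar f),
\label{mass}
\end{equation}
where $m_T$ is the usual transverse photon mass \cite{BS}.

For $\omega\gg m_\lambda$ the wave numbers are $\omega-m_\lambda^2/2\omega$. A linearly polarized wave is an equal superposition of the two helicities, so its plane turns about $\kh$ by $(m_+^2-m_-^2)/4\omega$ per unit length. Since $|z_+|^2-|z_-|^2=4\,a\cdot k$, the rotation rate is
\begin{equation}
\boxed{\;\frac{d\phi}{d\ell}=m_T^2\left(a_0-\mathbf a\cdot\kh\right)\;}
\label{rot}
\end{equation}
At order $\alpha$ this holds for every $T$ and $\mu$. It is exactly linear in $a^\mu$, and is independent of $c^\mu$ and of the frequency, which distinguishes it from Faraday rotation. For the time-like model it equals $egb_0n_e/m$ in a cold non-relativistic plasma, and $egb_0T^2/6$ for $T\gg m,|\mu|$.

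The rotation has the form produced by a Carroll--Field--Jackiw term \cite{CFJ} with a vector proportional to $m_T^2a^\mu$. In vacuum, this coupling generates no such term in dimensional regularization \cite{MMNP}. The effect also differs from the thermal terms of \cite{CMNP}, which are of third order in the background and need an additional axial coupling.

The calculation extends to any $K$ at first order. In a general frame, the forward value of $N$ is
\begin{equation}
N=-\zeta'^*\cdot\zeta+\frac{(p\cdot\zeta)(k\cdot\zeta'^*)+(p\cdot\zeta'^*)(k\cdot\zeta)}{p\cdot k}.
\end{equation}
Choose real transverse polarizations with $\bm\epsilon_1\times\bm\epsilon_2=\kh$. Since $k\cdot\zeta=O(K)$, the vacuum loop is $O(K^2)$. The second term of $N$ also contributes only at $O(K^2)$, because $p\cdot\epsilon_i/p\cdot k$ averages to zero over the azimuth of $\mathbf p$ about $\kh$. The first term gives $N_{11}=N_{22}=1$ and $N_{12}=-N_{21}=i\tau$, where the first index refers to the final photon and $\tau$ is defined below. The eigenvalues are $1-\lambda\tau$, and so
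\begin{equation}
\frac{d\phi}{d\ell}=-\frac{m_T^2\,\tau}{2\omega}+O(K^2),\qquad
\tau=K_{\mu\rho\sigma}k^\rho\left(\epsilon_1^\mu\epsilon_2^\sigma-\epsilon_2^\mu\epsilon_1^\sigma\right).
\end{equation}
This is again independent of the frequency. For vector backgrounds $\tau=-2\,a\cdot k$, and Eq.~(\ref{rot}) is recovered.

\section{Conclusion}

The tree-level Compton cross section has been found in closed form for every coupling of the electron vector current to the field strength, with no expansion in the background or in the electron mass. Temperature enters it only through the occupation factors of the external lines. For vector backgrounds, the whole Lorentz-violating effect is the factor $1+\lambda\,a\cdot k-i\,c\cdot k$ for each incoming photon, and its conjugate for each outgoing one. This explains and completes the result of \cite{Brito}, and it corrects and generalizes that of \cite{CSK}.

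Three effects are of first order in the background: the circular polarization of scattered light, the difference between the thermal scattering rates of the two helicities, and the optical activity of the plasma.

The cross sections are exact for the Lagrangian (\ref{L}) at tree level, and diagrams with internal photon lines have not been included. In a general effective theory, operators of dimension six can compete with the terms of second order in $K$, but they are suppressed relative to the first-order effects. No experimental bound has been derived here. Equations (\ref{circ}) and (\ref{rot}) give the quantities that a polarimetric test would measure.

\end{document}
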